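# The critical logarithmic exponent for almost everywhere convergence of rectangular Fourier sums

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the maximal operator of the rectangular Fourier sums of order at most $N$ on $\mathbb T^d$ has $L^p$ norm $(\log N)^{\lfloor d/2\rfloor+o(1)}$ for all $d\ge2$ and $1<p<\infty$. For even $d$ the exact order is $(\log N)^{d/2}$. This extends Masyutin's rate estimate and convergence criterion to every dimension, with the best possible power of the logarithm. For continuous functions and even $d$, the condition $\omega(f,\delta)=o(\log^{-d/2}(1/\delta))$ implies almost everywhere convergence. This is sharp, and for $d=2$ it removes the triple logarithm from Oskolkov's theorem of 1974. In one dimension we also give a necessary and sufficient form of Masyutin's rate estimate.

## 1. Introduction

Let $\mathbb T=\mathbb R/\mathbb Z$ and $e(t)=e^{2\pi it}$. Functions are complex valued. Write $S^i_n$ for the $n$th symmetric Fourier sum in the $i$th variable, with $S^i_\infty$ the identity, and put
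$$S_{\mathbf n}=S^1_{n_1}\cdots S^d_{n_d},\qquad S_N^*f=\max_{\mathbf n\in\{0,\dots,N,\infty\}^d}|S_{\mathbf n}f|.$$
*Convergence* means convergence of $S_{\mathbf n}f$ as $\min_i n_i\to\infty$, that is, in Pringsheim's sense. Let $\omega(f,\delta)_p$ be the $L^p$ modulus of continuity. Let $E_n(f)_p$ be the best $L^p$ approximation by trigonometric polynomials of degree at most $n$ in each variable.

### Known results

Let $1<p<\infty$, and let $\varphi:[1,\infty)\to(0,\infty)$ be nondecreasing with
$$\sum_{k\ge0}1/\varphi(2^k)<\infty.\tag{1}$$
For $d=1$, Masyutin [14] proved
$$|f-S_nf|\le \Theta\, E_n(f)_p\,\varphi^{1/p}\big(E_0(f)_p/E_n(f)_p\big),\qquad \Theta\in L^p.\tag{2}$$
He showed that (1) is needed when the best approximations decay at most polynomially. For $d=2$ he proved a.e. convergence under the condition
$$\sum_n \omega(f,1/n)_p^p\,(\log n)^{p-1}/n<\infty.\tag{3}$$

For general $d$ and $1\le p\le2$, Goginava [7] obtained the maximal bound $C(\log N)^{d/p}$. He deduced convergence when $\omega(f,\delta)_p$ is of order $\log^{-d/p}(1/\delta)$ times a summable iterated-logarithmic factor. For $p=2$ he derived in [8] the criterion $\sum_n\omega(f,1/n)_2^2(\log n)^{d-1}/n<\infty$ from the Kaczmarz–Kojima theorem [12].

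For continuous functions on $\mathbb T^2$, Oskolkov [15] proved convergence when
$$\omega(f,\delta)_\infty=o\big(1/(\log(1/\delta)\log\log\log(1/\delta))\big).$$
Goginava [9] recently extended this to sectional BMO, still at the triple-logarithmic scale.

In the other direction, Fefferman's example [5] and its tensor powers give
$$\|S_N^*\|_{L^p\to L^p}\ge c(\log N)^{\lfloor d/2\rfloor}.\tag{4}$$
Bakhvalov [2], extending Bakhbukh and Nikishin [1], constructed $f\in C(\mathbb T^{2r})$ with $\omega(f,\delta)_\infty=O(\log^{-r}(1/\delta))$ whose Fourier series diverges everywhere.

### New results

Put $W_1(n)=1$ and
$$W_d(n)=\begin{cases}(\log(n+16))^{d/2},& d\text{ even},\\ (\log(n+16))^{(d-1)/2}(\log\log(n+16))^d,& d\ge3\text{ odd}.\end{cases}$$

**Theorem 1.** Let $d\ge2$.

(a) For $1<p<\infty$, $\ \|S_N^*f\|_p\le C_{d,p}W_d(N)\|f\|_p$.

(b) If $\|f\|_\infty\le1$, then $|\{S_N^*f>C_dW_d(N)\}|\le C_dW_d(N)^{-2}$.

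Part (a) was known for $d=2$, and for $p=2$ with $d$ even. To my knowledge its other cases are new, and part (b) is new in every dimension.

**Theorem 2.** Let $d\ge1$ and $1<p<\infty$, and let $\varphi$ satisfy (1). Suppose $f\in L^p(\mathbb T^d)$ is not a polynomial, and write $E_n=E_n(f)_p$. There is a function $\Theta$ with $\|\Theta\|_p^p\le C_{d,p}\sum_k1/\varphi(2^k)$ such that, almost everywhere and for all $\mathbf n\in\mathbb N_0^d$,
$$|f-S_{\mathbf n}f|\le\Theta\,\max_{1\le i\le d}\ W_d(n_i)E_{n_i}\,\varphi^{1/p}\big(W_d(n_i)E_0/E_{n_i}\big).$$

The case $d=1$ is (2).

**Theorem 3.** Let $d\ge2$, $1<p<\infty$ and $f\in L^p(\mathbb T^d)$. Suppose that for every $\epsilon>0$
$$\sum_{n\ge2}\frac1{n\log n}\sup_{|h|\le1/n}\int_{\mathbb T^d}\big(W_d(n)|f(x+h)-f(x)|-\epsilon\big)_+^p\,dx<\infty.\tag{5}$$
Then $S_{\mathbf n}f\to f$ a.e. In particular, either of the following conditions suffices:
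$$\sum_{n\ge2}\frac{(W_d(n)\,\omega(f,1/n)_p)^p}{n\log n}<\infty,\qquad\text{or}\qquad\omega(f,1/n)_\infty=o(1/W_d(n)).$$

For $d=2$ the first of these is (3). Combining Theorem 3 with Bakhvalov's example, with a dummy variable added when $d$ is odd, gives two sharp statements.

**Corollary.** Let $d\ge2$.

(a) For every $1<p\le\infty$, the condition $\omega(f,\delta)_p=O(\log^{-\gamma}(1/\delta))$ guarantees a.e. convergence if and only if $\gamma>\lfloor d/2\rfloor$.

(b) For even $d$, the condition $\omega(f,\delta)_\infty=o(\log^{-d/2}(1/\delta))$ guarantees a.e. convergence, and $o$ cannot be replaced by $O$.

For example, when $d=3$ the critical exponent is $1$, whereas [7, 8] give $3/\min(p,2)$. Part (a) also answers the closing problem of [7] affirmatively for $1<p<2$, and for $p=2$ with $d$ odd. I do not know whether the $\log\log$ factor in odd dimensions is needed.

Finally, we find the exact replacement for (1) in one dimension, with no restriction on the decay of the best approximations.

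**Theorem 4.** Let $1<p<\infty$. Let $1=\varepsilon_0\ge\varepsilon_1\ge\dots>0$ tend to zero, and put $b_k=\#\{n:2^{-k-1}<\varepsilon_n\le2^{-k}\}$. Let $\varphi:[1,\infty)\to(0,\infty)$ be nondecreasing with $\varphi(2t)\le2\varphi(t)$. The following are equivalent.

(i) Every $f\in L^p(\mathbb T)$ with $E_n(f)_p\le\varepsilon_n$ for all $n$ satisfies $f(x)-S_nf(x)=O_x(\varepsilon_n\varphi^{1/p}(1/\varepsilon_n))$ a.e.

(ii) For some $A>0$, $\ \sum_{k:\,b_k>A\varphi(2^k)}1/\varphi(2^k)<\infty$.

The doubling assumption loses nothing in comparison with (2). If $\varphi$ satisfies (1), so does its doubling minorant $\inf_{1\le s\le t}(t/s)\varphi(s)$.

### Method

We split the Dirichlet kernel into about $(\log N)^d$ dyadic scales. Up to a small error, the scales that matter at a given point form a set defined by conditions on *two coordinates at a time*. Such a set has only $O((\log N)^{\lfloor d/2\rfloor})$ corners, and each corner costs a power of $\log\log N$. For even $d$, a large deviation estimate along lattice paths removes that cost.

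Counting large local Fourier coefficients and then using exponential estimates goes back to Carleson [4]. Sorting by the density of a linearizing function is due to Fefferman [6]. Lemma 5(a) is analogous to the complexity bound for unions of cubes in [3]. The block arguments of Sections 6 and 7 follow Oskolkov and Masyutin.

## 2. Preliminaries

### Majorants

Fix $d\ge2$, $1<p<\infty$ and $1<\rho<\min(p,2)$. Let $M_i$ be the uncentred Hardy–Littlewood maximal operator in the $i$th variable. A periodic Borel function $u:\mathbb R^d\to(0,\infty]$ in $L^p(\mathbb T^d)$ is *admissible* if $M_i(u^\rho)\le Bu^\rho$ everywhere, for each $i$. Constants may depend on $d,p,\rho,B$.

Almost every restriction of $u$ obtained by fixing some coordinates is again admissible. For an axis-parallel box $R$, with concentric triple $3R$, we have
$$\Big(\frac1{|R|}\int_{3R}u^\rho\Big)^{1/\rho}\le Cu_R,\qquad u_R:=\inf_Ru.\tag{6}$$

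**Proposition.** If $u$ is admissible and $|f|\le u$ on $\mathbb T^d$, then for all $\lambda>0$
$$|\{S_N^*f>CW_d(N)u+\lambda\}|\le C\lambda^{-p}\|u\|_p^p.$$

This implies Theorem 1. For (b), take $u=1$, $p=2$ and $\lambda=W_d(N)$. For (a), use Rubio de Francia's construction. Let $D$ be the norm of $M=\sum_iM_i$ on $L^{p/\rho}(\mathbb T^d)$, and for $f\neq0$ put
$$u^\rho=\sum_{k\ge0}(2D)^{-k}M^k(|f|^\rho).$$
Then $u\ge|f|$ is admissible with $B=2D$, and $\|u\|_p\le2\|f\|_p$. The Proposition gives weak type $(p,p)$ with constant $CW_d(N)$ for every $1<p<\infty$. Marcinkiewicz interpolation gives (a).

Sections 2–5 prove the Proposition.

### Kernels

Let $K$ be the least integer with $K^3\ge2\log_2(N+16)$. Put
$$\ell=K^2,\qquad L=K^3,\qquad\Omega=\{0,\dots,L-1\}^d,\qquad\Omega_{\mathbf c}=\{\mathbf a\in\Omega:\mathbf a\ge\mathbf c\},$$
with the coordinatewise order. Elements of $\Omega$ are called *scales*.

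Choose a smooth even $\eta$, supported in $[-\frac34,\frac34]$ and equal to $1$ on $[-\frac14,\frac14]$, with $\sum_{j\in\mathbb Z}\eta(t+j)=1$. For integers $0\le a\le b$ set
$$k_{a,b}(t)=\frac{\eta(2^at)-\eta(2^bt)}{\sin\pi t}.$$
For $m\in\mathbb R^d$ and $P\subset\Omega$ define
$$T^m_{\mathbf a}h(x)=\int_{\mathbb R^d}h(x-t)e(m\cdot t)\prod_ik_{a_i,a_i+1}(t_i)\,dt,\qquad T^m_P=\sum_{\mathbf a\in P}T^m_{\mathbf a}.$$
The function $k_{a,a+1}$ is supported in $|t|\le2^{-a}$, and its $j$th derivative is $O(2^{a(j+1)})$. For a *rectangle of scales* $P=\prod_i[a_i,b_i)$, the kernel of $T_P^m$ is $e(m\cdot t)\prod_i k_{a_i,b_i}(t_i)$.

A *box of scale* $\mathbf a$ is a dyadic box $R$ with sides $2^{-a_i}$. A *frequency box* of scale $\mathbf a$ is a dyadic box $\theta\subset\mathbb R^d$ with sides $2^{a_i}$. We write $[\xi]_a=\lfloor2^{-a}\xi\rfloor$.

In Sections 2 and 3, $h$ is any measurable function with $|h|\le u$. By (6),
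$$|T^m_{\mathbf a}h|\le Cu_R\quad\text{on each box $R$ of scale }\mathbf a.\tag{7}$$
The same estimate allows us to round frequencies:
$$|T^m_Ph-T^\zeta_Ph|\le Cu\quad\text{if }P\subset\Omega_{\mathbf c}\text{ and }|m_i-\zeta_i|\le2^{c_i}L^{-d}\text{ for all }i.\tag{8}$$

In one variable, $S_n$ is convolution on $\mathbb R$ with $D_n\eta$, where $D_n$ is the Dirichlet kernel, and
$$D_n(t)\eta(t)=\sin(2\pi(n+\tfrac12)t)\,k_{0,L}(t)+D_n(t)\eta(2^Lt).$$
For $n\le N$, convolution with the last term is dominated by $C2^{-L/2}$ times the maximal function. Convolution with the first is dominated by $CL$ times it. Expanding the product kernel therefore gives
$$\max_{0\le n_i\le N}|S_{\mathbf n}f|\le\max_{m\in\Gamma}|T^m_\Omega f|+Cu,\qquad\Gamma=\{\pm(n+\tfrac12):0\le n\le N\}^d.\tag{9}$$

### Two classical estimates

The function $tk_{a,b}(t)$ is a difference of dilates of two functions that are supported in $[-1,1]$ and uniformly bounded in $C^2$. Its Fourier transform thus has bounded $L^1$ norm. Hence $\widehat{k_{a,b}}$ has uniformly bounded variation and is uniformly bounded. Also $|k_{a,b}(t)|\le C/|t|$ and $|k_{a,b}'(t)|\le C/t^2$.

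The Carleson–Hunt theorem on the line [4, 11, 10] says that $g\mapsto\sup_\xi|\int_{-\infty}^\xi\hat g(s)e(xs)\,ds|$ is bounded on $L^\rho(\mathbb R)$. Integration by parts in frequency gives
$$\Big\|\sup_{\mu,a,b}\big|g*(e(\mu\,\cdot)k_{a,b})\big|\Big\|_{L^\rho(\mathbb R)}\le C\|g\|_{L^\rho(\mathbb R)}.\tag{10}$$

For an $A_1$ weight $v$, Calderón–Zygmund operators are of weak type $(1,1)$ and strong type $(2,2)$ with respect to $v$. The bounds depend only on the operator constants and the $A_1$ constant [10]. By Marcinkiewicz interpolation, convolution with $k_{a,b}$ has norm at most $Cq$ on $L^{q'}(v)$ for $q\ge3$.

For $q\ge\max(3,p)$, the weight $v=u^{(q-p)/(q-1)}$ has $A_1$ constant at most $B$ in each variable, by Jensen's inequality. Its dual weight is $v^{1-q}=u^{p-q}$. Duality and Fubini's theorem give, for every rectangle of scales $P$ and every $\zeta$,
$$\|T_P^\zeta g\|_{L^q(\mathbb R^d,u^{p-q})}\le(Cq)^d\|g\|_{L^q(\mathbb R^d,u^{p-q})}.\tag{11}$$

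### Local lemmas

**Lemma 1.** Let $R$ be a box of scale $\mathbf a$, and let $\epsilon>0$. At most $C\epsilon^{-\rho'}$ frequency boxes $\theta$ of scale $\mathbf a$ satisfy $\sup_{x\in R,\,m\in\theta}|T^m_{\mathbf a}h(x)|>\epsilon u_R$.

*Proof.* Rescale so that $R$ and the $\theta$ are unit cubes. Then $|T_{\mathbf a}^mh(x)|=|F(x,m)|$, where
$$F(x,m)=\int h(y)e(-m\cdot y)\psi(x-y)\,dy,$$
and $\psi$ is supported in $[-1,1]^d$ with uniformly bounded derivatives. By translation we may take $R=[0,1)^d$. The one-dimensional Sobolev inequality in each of the $2d$ variables gives
$$\sup_{R\times\theta}|F|^{\rho'}\le C\sum_{\alpha\in\{0,1\}^{2d}}\int_{R\times\theta}|\partial^\alpha F|^{\rho'}.$$
Sum over $\theta$ and apply the Hausdorff–Young inequality in $m$. By (6), the sum is at most $C\|h\|_{L^\rho(3R)}^{\rho'}\le Cu_R^{\rho'}$. ∎

Given a box $R$ and $X\subset R$, write "$F\preceq\Lambda u$ on $X$" if for every $A>0$
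$$\int_X(F-C_A\Lambda u)_+^p\le C_AL^{-A}\int_{3R}u^p,$$
where $C_A$ depends only on $A$ and the fixed parameters. Since $A$ is arbitrary, the relation is preserved under maxima of $L^{O(1)}$ functions.

**Lemma 2.** Let $R$ and $\theta$ have scale $\mathbf c$. Let $G_{R,\theta}h=\sup|T^m_Ph|$, the supremum being over $m\in\theta$ and rectangles $P\subset\Omega_{\mathbf c}$. Then $G_{R,\theta}h\preceq(\log L)^du$ on $R$.

*Proof.* By (8), at the cost of $Cu$ we may restrict $m$ to $L^{d^2}$ points $\zeta$. There are at most $L^{2d}$ rectangles $P$. For each pair $(\zeta,P)$, inequality (11) applied to $h1_{3R}$ gives
$$\int_R(|T^\zeta_Ph|/u)^q\,u^p\le(Cq)^{dq}\int_{3R}u^p.$$
Let $H\subset R$ be the set where $|T_P^\zeta h|>2(Cq)^du$ for some pair. Then $\int_Hu^p\le L^{d^2+2d}2^{-q}\int_{3R}u^p$. On $H$ use the bound $G_{R,\theta}h\le CL^du$ from (7), and take $q=(A+d^2+2d+dp)\log_2L$. ∎

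## 3. Cubes of scales in even dimension

This section is needed only for even $d$.

**Lemma 3.** Let $d=2$. Let $Q\subset\Omega$ be a square of side $\ell$ with least element $\mathbf c$, and let $R$ be a box of scale $\mathbf c$. Then $\sup_m|T^m_Qh|\preceq\ell u$ on $R$.

*Proof.* Divide $Q$ into square *cells* of side $K$, indexed by $(i,j)\in\{0,\dots,K-1\}^2$.

**Step 1: reduction to a path.** Fix $x\in R$ and $m$. Call $\mathbf a\in Q$ *active* if $|T^m_{\mathbf a}h(x)|>K^{-2}u(x)$. Call a cell *covered* if its least element is $\ge$ some active scale.

The covered cells with a given index $i$ form a rectangle contained in $\Omega_{\mathbf a}$ for some active $\mathbf a$. So all the covered cells contribute at most $KG(x)$, where
$$G=\max_{R',\theta}1_{R'}G_{R',\theta}h.$$
Here $R'\subset R$ runs over the boxes with scale in $Q$, and $\theta$ runs over the $O(K^{2\rho'})$ frequency boxes given for $R'$ by Lemma 1 with $\epsilon=K^{-2}$. At each scale the boxes $3R'\subset3R$ have bounded overlap. Summing the estimates of Lemma 2 gives $G\preceq(\log L)^2u$, and hence $KG\preceq\ell u$, on $R$.

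The uncovered cells with no active scale contribute at most $K^4K^{-2}u(x)=\ell u(x)$.

No two of the remaining cells satisfy both $i<i'$ and $j<j'$, since the second would then be covered. They therefore lie on a lattice path from $(0,K-1)$ to $(K-1,0)$ with steps $(1,0)$ and $(0,-1)$. There are at most $4^K$ such paths. Sorting cells by the step that enters them splits each path into a set with distinct indices $i$ and a set with distinct indices $j$.

By symmetry, it now suffices to prove, for each fixed set $\mathcal P$ of cells with distinct indices $i$, that
$$\int_R\Big(\sum_{P\in\mathcal P}\sup_m|T^m_Ph|-CK^2u\Big)_+^p\le CK^{3p}8^{-K}\int_Ru^p.\tag{12}$$
Indeed, we can then sum over all paths, because $K^{3p}2^{-K}\le C_AL^{-A}$.

**Step 2: one cell.** Fix $x_2$, and regard all functions as functions of $x_1$. Let $I_a$ be the dyadic interval of length $2^{-a}$ containing $x_1$, and let $\mathbb E_a$ denote the average over $I_a$. Put $u_a=\inf_{I_a}u(\cdot,x_2)$, so that $u_a\le u_{a+1}\le u$.

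For a cell $[s,s+K)\times[s',s'+K)$ and $s\le a\le b\le s+K$, set
$$F_{a,b}=K^{-1}\sup_m\big|T^m_{[a,b)\times[s',s'+K)}h(\cdot,x_2)\big|.$$
Clearly $F_{a,c}\le F_{a,b}+F_{b,c}$. For a suitable constant $C_1$ we also have
$$F_{b,b+1}\le C_1u_b,\qquad\operatorname{osc}_{I_b}F_{a,b}\le C_1u_b,\qquad\mathbb E_a\max_bF_{a,b}\le C_1u_a.\tag{13}$$

The first inequality follows from (7).

For the second, remove the unimodular factor $e(m\cdot x)$ and differentiate the kernel in $x_1$. By (6), the $K$ terms with first index $a'<b$ have total derivative at most $CK2^{a'}u_b$ on $I_b$. Sum over $a'$ and multiply by $K^{-1}2^{-b}$.

For the third, apply (10) to $h(\cdot,y_2)1_{3I_a}$. The average over $I_a$ of the resulting maximal function is at most $Cu(z,y_2)$, for every $z\in I_a$. Integrating against $K^{-1}|k_{s',s'+K}(x_2-y_2)|\,dy_2$ gives at most $CM_2u(z,x_2)\le C'u(z,x_2)$. Take the infimum over $z$.

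Now use a John–Nirenberg stopping argument. Let $\sigma_0=s$. Let $\sigma_{n+1}$ be the least $b\in(\sigma_n,s+K]$ with $\sup_{I_b}F_{\sigma_n,b}>3C_1u_b$, if there is one. In that case $F_{\sigma_n,b}>2C_1u_{\sigma_n}$ on all of $I_b$, by the oscillation bound. The third inequality in (13) then shows that $\sigma_{n+1}$ exists on at most half of each interval $I_{\sigma_n}$.

Let $Y\le K+1$ be the number of these stopping times, including $\sigma_0$. It is constant on the intervals $I_{s+K}$, and $\mathbb E_s1_{\{Y>n\}}\le2^{-n}$. By minimality and the first inequality in (13), each stretch between consecutive stopping times contributes at most $4C_1u_{s+K}$. So does the final stretch. Thus
$$F_{s,s+K}\le4C_1Yu_{s+K},\qquad\mathbb E_s(3/2)^Y\le3.\tag{14}$$

**Step 3: summing the cells.** List the cells of $\mathcal P$ by increasing $s$. Let $Y_1,Y_2,\dots$ be their counting functions, and let $v_1\le v_2\le\dots\le u$ be their functions $u_{s+K}$. For $\lambda>0$ put
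$$H_\lambda=\Big\{x_1:\sum_{n:\,v_n>\lambda}Y_n>10K\Big\}.$$
All sets here are taken inside the first side of $R$.

Condition on the first index $n_0$ with $v_{n_0}>\lambda$. These events are disjoint subsets of $\{u>\lambda\}$, and each is determined at the last scale of cell $n_0$. We have $Y_{n_0}\le2K$. The cells occupy disjoint ranges of scales in $x_1$, so iterating (14) bounds the conditional mean of $(3/2)^{\sum_{n>n_0}Y_n}$ by $3^K$. Therefore
$$|H_\lambda|\le3^K(2/3)^{8K}|\{u>\lambda\}|\le8^{-K}|\{u>\lambda\}|.$$
Moreover,
$$\sum_nv_nY_n=\int_0^u\sum_{n:\,v_n>\lambda}Y_n\,d\lambda\le10Ku+2K^2\int_0^\infty1_{H_\lambda}\,d\lambda.$$
Since $(\int_0^\infty1_{H_\lambda}d\lambda)^p\le\int_0^\infty p\lambda^{p-1}1_{H_\lambda}d\lambda$, it follows that
$$\int\Big(\sum_nv_nY_n-10Ku\Big)_+^pdx_1\le(2K^2)^p\,8^{-K}\int u^p\,dx_1.$$
Integrating in $x_2$ and using (14) proves (12). ∎

For $J\subset\{1,\dots,d\}$, a *$J$-slice* of a box is obtained by fixing the coordinates outside $J$.

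**Lemma 4.** Let $d=2r$ and fix $\kappa>0$. Let $Q\subset\Omega$ be a cube of side $\ell$ with least element $\mathbf c$, and let $R$ be a box of scale $\mathbf c$. Let $X\subset R$ and $m:X\to\mathbb R^d$ be measurable. Suppose that, for each $1\le j<r$, the vector $([m_i(x)]_{c_i})_{i>2j}$ takes at most $L^\kappa$ values on the part of $X$ in any $\{1,\dots,2j\}$-slice of $R$. Then $|T_Q^{m(x)}h(x)|\preceq\ell^ru$ on $X$.

*Proof.* We use induction on $r$. The case $r=1$ is Lemma 3. For $r>1$ separate the last two coordinates, writing $x=(x',z)$, $Q=Q'\times Q''$ and $R=R'\times R''$.

Apply Lemma 3 in $z$ for almost every $x'\in3R'$. For any $A'$ this gives, on $3R'\times R''$,
$$\sup_\zeta|T^\zeta_{Q''}h|\le C_{A'}\ell u+g,\qquad g\ge0,\qquad\int_{3R'\times R''}g^p\le C_{A'}L^{-A'}\int_{3R}u^p.$$

Fix $z$. By the hypothesis with $j=r-1$ and by (8), at the cost of $Cu$ we may replace the last two coordinates of $m(x',z)$ by one of at most $L^{\kappa+2d}$ points $\zeta$. For each such $\zeta$, split $T^\zeta_{Q''}h(\cdot,z)1_{3R'}=h_1+h_2$, where $|h_1|\le C_{A'}\ell u(\cdot,z)$ and $|h_2|\le g(\cdot,z)1_{3R'}$.

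Apply the induction hypothesis to $h_1/(C_{A'}\ell)$, with the first $d-2$ coordinates of $m(\cdot,z)$. For $h_2$, Young's inequality gives
$$\big\|\sup_{m'}|T^{m'}_{Q'}h_2|\big\|_{L^p(R')}\le CL^d\|g(\cdot,z)\|_{L^p(3R')}.$$
Sum the $p$th powers of the errors over $\zeta$ and integrate in $z$. Only a fixed power of $L$ is lost. It is absorbed by taking $A'$, and the exponent in the induction hypothesis, large enough. ∎

## 4. Counting corners

Let $r=\lfloor d/2\rfloor$. For functions on $\mathbb Z^d$ put $\Delta_ig(\mathbf a)=g(\mathbf a)-g(\mathbf a-\mathbf e_i)$ and $\Delta=\Delta_1\cdots\Delta_d$. A *corner* of a set $P\subset\mathbb N_0^d$ is a point $\mathbf c\in\Omega$ with $\Delta1_P(\mathbf c)\ne0$. Since $1_P(\mathbf a)=\sum_{\mathbf c\le\mathbf a}\Delta1_P(\mathbf c)$, we have
$$T^m_{P\cap\Omega}=\sum_{\mathbf c\in\Omega}\Delta1_P(\mathbf c)\,T^m_{\Omega_{\mathbf c}},\qquad|\Delta1_P|\le2^d.\tag{15}$$

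An *up-set* is a set closed under increasing coordinates. Let $V_{ij}\subset\mathbb N_0^2$, $1\le i,j\le d$, be up-sets, and put
$$U=\{\mathbf a:(a_i,a_j)\in V_{ij}\text{ for all }i,j\}.\tag{16}$$
Since $U$ is an up-set, every corner of a subset of $U$ lies in $U$.

Partition $\Omega$ into $K^d$ *grid cubes* of side $\ell$. For even $d$, a grid cube with least element $\mathbf q$ *splits* along a partition of $\{1,\dots,d\}$ into pairs if $(q_i,q_j)\in V_{ij}$ whenever $i$ and $j$ belong to different pairs.

**Lemma 5.** The following hold with constants depending only on $d$.

(a) $U$ has $O(L^r)$ corners.

(b) If $d=2r$, there is a family $\mathcal Q$ of $O(K^r)$ split grid cubes such that $U'=U\setminus\bigcup\mathcal Q$ has $O(L^r/K)$ corners.

*Proof.* (a) Put $\alpha_i=\inf\{a:(a,a)\in V_{ii}\}$. For $j\neq i$ put
$$\beta_{ij}(b)=\inf\{a:(a,b)\in V_{ij},\ (b,a)\in V_{ji}\},$$
which is nonincreasing in $b$. The conditions in (16) that involve $a_i$ read $a_i\ge\alpha_i$ and $a_i\ge\beta_{ij}(a_j)$ for $j\ne i$. If $\Delta_i1_U(\mathbf a)\ne0$, one of them holds with equality. Hence a corner $\mathbf c$ satisfies, for each $i$, one of the equations
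$$c_i=\alpha_i,\qquad c_i=\beta_{ij}(c_j),\qquad c_i=\beta_{ij}(c_j-1)\qquad(j\ne i).$$

There are at most $(2d)^d$ ways to choose one equation for each $i$. Fix a choice, and draw an arrow $i\to j$ when the equation for $c_i$ involves $c_j$. Following the arrows from any vertex leads either to a vertex of known value $\alpha_i$ or to a cycle. Thus $\mathbf c$ is determined by its value at one arbitrarily chosen vertex of each cycle. The cycles are disjoint and have length at least two, so there are at most $r$ of them. This proves (a).

(b) The choices with fewer than $r$ cycles give $O(L^{r-1})$ corners. In every other choice, the cycles partition the indices into pairs. Call the corners arising from these choices *paired*.

For each pair $\{i,j\}$, the point $(c_i,c_j)$ lies on the graph of a monotone function. This graph meets at most $2K$ grid squares of side $\ell$. So the paired corners lie in $O(K^r)$ grid cubes. Let $\mathcal Q$ consist of those of these cubes that split along some pairing.

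If a paired corner lies outside $\bigcup\mathcal Q$, there are $i,j$ in different cycles with
$$(c_i,c_j)\in V_{ij},\qquad(c_i-\ell,c_j-\ell)\notin V_{ij}.$$
Each diagonal contains at most $\ell$ such points, so there are at most $2L\ell$ possibilities for $(c_i,c_j)$. These values determine two of the cycles. Hence $U$ has $O(\ell L^{r-1})=O(L^r/K)$ corners outside $\bigcup\mathcal Q$.

If no coordinate of $\mathbf c$ is divisible by $\ell$, then $\Delta1_{U'}(\mathbf c)$ involves only one grid cube. Such a corner of $U'$ is therefore a corner of $U$ outside $\bigcup\mathcal Q$, and has been counted.

For corners with a coordinate divisible by $\ell$, use
$$\Delta1_{U'}=\Delta1_U-\sum_{Q\in\mathcal Q}\Delta1_{U\cap Q}.$$
Prescribing one coordinate of a paired corner determines a cycle, so $U$ has $O(KL^{r-1})$ such corners.

For a split cube $Q$, the set $U\cap Q$ is a product of $r$ planar sets, each the intersection of an up-set with a square of side $\ell$. The rows and columns of such a planar set are intervals. It therefore has at most four corners on each horizontal or vertical line, and $O(\ell)$ corners in all. So $U\cap Q$ has $O(\ell^{r-1})$ corners with a coordinate divisible by $\ell$. The total is $O(KL^{r-1}+K^r\ell^{r-1})=O(L^r/K)$. ∎

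## 5. Proof of the Proposition

Let $Z\subset[0,1)^d$ and $m:Z\to\Gamma$ be Borel. Write $T_Pf(x)=T_P^{m(x)}f(x)$. We shall find $Z'\subset Z$ and a function $g$ such that
$$|Z'|\ge\tfrac12|Z|,\qquad|T_\Omega f|\le C_0W_d(N)u+g\ \text{ on }Z',\qquad\|g\|_p\le C\|u\|_p,\tag{17}$$
with constants independent of $Z$ and $m$.

This suffices. Take $Z=\{\max_{m\in\Gamma}|T^m_\Omega f|>C_0W_d(N)u+\lambda\}$, and let $m(x)$ attain the maximum. Then $g>\lambda$ on $Z'$, so $|Z|\le C\lambda^{-p}\|u\|_p^p$. By (9), this handles the sums with all indices finite. Sums with at most one finite index are bounded by $CLu\le C'W_d(N)u$. Sums with $2\le d'<d$ finite indices are handled by the result in dimension $d'$ and Fubini's theorem, since $W_{d'}\le CW_d$.

**Step 1: the relevant scales.** Put $\epsilon=L^{-d}$ and $\delta=\epsilon^{p+\rho'}$. For $x\in Z$ define $V_{ij}(x)\subset\mathbb N_0^2$ as follows. We put $(a,b)\in V_{ij}(x)$ if, for some $0\le b'\le b$, the set
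$$\{y\in Z:[m_i(y)]_a=[m_i(x)]_a\}$$
has relative length greater than $\delta$ in the dyadic segment of length $2^{-b'}$ through $x$ in direction $j$. These are up-sets. Define $U(x)$ by (16).

Let $R$ and $\theta$ have scale $\mathbf a$. By definition, the set
$$\{x\in Z\cap R:m(x)\in\theta,\ (a_i,a_j)\notin V_{ij}(x)\}$$
has relative length at most $\delta$ in every $\{j\}$-slice of $R$. Hence
$$|\{x\in Z\cap R:m(x)\in\theta,\ \mathbf a\notin U(x)\}|\le d^2\delta|R|.$$
Use this and (7) for the frequency boxes counted in Lemma 1. For all the others, $|T_{\mathbf a}f|\le\epsilon u_R$. We get
$$\int_{Z\cap R}1_{\{\mathbf a\notin U(x)\}}|T_{\mathbf a}f|^p\le(\epsilon^p+C\delta\epsilon^{-\rho'})u_R^p|R|\le CL^{-dp}\int_Ru^p.$$
Summing over $R$, and then using the triangle inequality over the $L^d$ scales, shows that
$$g_0(x):=\sum_{\mathbf a\in\Omega\setminus U(x)}|T_{\mathbf a}f(x)|\quad\text{satisfies}\quad\|g_0\|_{L^p(Z)}\le C\|u\|_p.\tag{18}$$

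**Step 2: from segments to boxes.** For $\mathbf c\in\Omega$ and nonempty $I,J\subset\{1,\dots,d\}$, put
$$Z(\mathbf c,I,J)=\{x\in Z:(c_i,c_j)\in V_{ij}(x)\text{ for all }i\in I,\ j\in J\}.$$

*Claim.* There are a constant $\kappa$ and a set $Z'\subset Z$ with $|Z'|\ge|Z|/2$ such that the following holds for all $\mathbf c,I,J$. The vector $([m_i(x)]_{c_i})_{i\in I}$ takes at most $L^\kappa$ values on the part of $Z'\cap Z(\mathbf c,I,J)$ in any $J$-slice of a box of scale $\mathbf c$.

To prove this, fix $\mathbf c,I,J$ and call that vector the *colour* of $x\in Z(\mathbf c,I,J)$. Consider a dyadic segment of length $2^{-c_j}$ in a direction $j\in J$. It has at most $L$ dyadic ancestors, including itself. On each ancestor, at most $1/\delta$ values of $[m_i]_{c_i}$ occupy relative length greater than $\delta$. So the segment carries at most $(L/\delta)^d$ colours.

If the segment carries any colour, then $Z$ has density greater than $\delta$ on one of its ancestors. By the weak $(1,1)$ inequality for the dyadic maximal function, the union of all such segments in direction $j$ has measure at most $|Z|/\delta$.

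Now take one colour class in a $J$-slice, of relative measure $\mu>0$. Let $\mu_j$ be the relative measure of the union of those $\{j\}$-slices that meet the class in positive length. With $n=|J|$, the Loomis–Whitney inequality [13] states that $\mu^{n-1}\le\prod_{j\in J}\mu_j$. If $\mu\le L^{-\kappa}$, it follows that
$$\mu=\mu^{1/n}\mu^{(n-1)/n}\le L^{-\kappa/d}\sum_{j\in J}\mu_j.$$

Delete all classes of relative measure at most $L^{-\kappa}$. At most $L^\kappa$ colours remain in each slice. Summing the last inequality over colours and integrating over slices bounds the deleted measure by
$$dL^{-\kappa/d}(L/\delta)^d\,|Z|/\delta.$$
There are at most $4^dL^d$ triples $(\mathbf c,I,J)$, and $1/\delta$ is a fixed power of $L$. For a large enough constant $\kappa$, the total deleted measure is at most $|Z|/2$. This proves the Claim.

**Step 3: odd dimensions.** For $x\in Z'$ put
$$G(x)=\max_{\mathbf c\in U(x)\cap\Omega}|T_{\Omega_{\mathbf c}}f(x)|,$$
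an empty maximum being zero. Apply the Claim with $I=J=\{1,\dots,d\}$. In each box of scale $\mathbf c$, the points $x\in Z'$ with $\mathbf c\in U(x)$ have $m(x)$ in at most $L^\kappa$ frequency boxes of that scale. Sum the estimates of Lemma 2 over these frequency boxes, over the boxes, and over $\mathbf c$. In every dimension this gives
$$G\le C(\log L)^du+g_1\ \text{ on }Z',\qquad\|g_1\|_p\le CL^{-d}\|u\|_p.\tag{19}$$
By (15) and Lemma 5(a),
$$|T_\Omega f|\le g_0+CL^rG.$$
Together with (18) and (19), this proves (17) for odd $d$.

**Step 4: even dimensions.** For $x\in Z'$ let $G'(x)$ be the maximum of $|T_Qf(x)|$ over the grid cubes $Q$ that split for the sets $V_{ij}(x)$.

Fix a grid cube $Q$ with least element $\mathbf c$, and fix a pairing. After relabelling, the pairing is $\{1,2\},\{3,4\},\dots$. The points at which $Q$ splits along it belong to $Z(\mathbf c,\{2j+1,\dots,d\},\{1,\dots,2j\})$ for every $1\le j<r$. By the Claim, Lemma 4 applies to the set of such points of $Z'$ in each box of scale $\mathbf c$. Summing over boxes, cubes and pairings gives
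$$G'\le C\ell^ru+g_2\ \text{ on }Z',\qquad\|g_2\|_p\le CL^{-d}\|u\|_p.$$

For each $x\in Z'$, Lemma 5(b) partitions $\Omega$ into the cubes of $\mathcal Q$, the set $U'\cap\Omega$, and a set of scales outside $U(x)$. By (15),
$$|T_\Omega f|\le CK^rG'+C(L^r/K)G+g_0.$$
Since $K^r\ell^r=L^r$ and $(\log L)^d\le CK$, this proves (17) for even $d$. The Proposition and Theorem 1 follow. ∎

## 6. Proofs of Theorems 2 and 3

Write $W=W_d$. If $n_1\le\dots\le n_d$, then
$$f-S_{\mathbf n}f=\sum_{i=1}^dS^1_{n_1}\cdots S^{i-1}_{n_{i-1}}(\mathrm{Id}-S^i_{n_i})f.$$
The $i$th operator annihilates polynomials of degree at most $n_i$ in each variable, and its finite indices are at most $n_i$. By symmetry, for every $\mathbf n$ and any such polynomials $P^{(i)}$,
$$|f-S_{\mathbf n}f|\le2\sum_{i=1}^dS^*_{n_i}(f-P^{(i)}).\tag{20}$$

**Proof of Theorem 2.** The numbers $t_n=W(n)E_0/E_n\ge1$ are nondecreasing and tend to infinity. For each nonempty block $\{n:2^k\le t_n<2^{k+1}\}=[\nu,\nu']$, choose a polynomial $P_k$ of best approximation of degree $\nu$, and put
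$$\Theta_k=\frac{S^*_{\nu'}(f-P_k)}{W(\nu')E_\nu\,\varphi^{1/p}(2^k)}.$$
Theorem 1(a), or the Carleson–Hunt theorem if $d=1$, gives $\|\Theta_k\|_p^p\le C/\varphi(2^k)$. For $n$ in the block,
$$\frac{W(\nu')E_\nu}{W(n)E_n}\le \frac{t_{\nu'}}{t_\nu}\le2,\qquad\varphi(2^k)\le\varphi(t_n).$$
By (20), the function $\Theta=4d\sup_k\Theta_k$ has the required properties. ∎

**Proof of Theorem 3.** Fix $\epsilon>0$, and let $\Phi(n)$ be the supremum in (5). Put $N_k=2^{2^k}$. The sums of $1/(n\log n)$ over the intervals $[N_{k-2},N_{k-1})$ are bounded below. We can therefore choose $\nu_k$ in these intervals with $\sum_k\Phi(\nu_k)<\infty$. Note that $W(N_{k+1})\le CW(\nu_k)$.

Let $P_k$ be the product Fejér mean of $f$ of degree $N_k$. Its kernel is a probability density, with mass $O(\nu_k/N_k)=O(N_k^{-1/2})$ outside $|h|\le1/\nu_k$. Minkowski's inequality gives
$$\big\|(|f-P_k|-\epsilon/W(\nu_k))_+\big\|_p\le\Phi(\nu_k)^{1/p}/W(\nu_k)+CN_k^{-1/2}\|f\|_p.$$
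Hence $f-P_k=f_k'+f_k''$, where
$$W(N_{k+1})\|f_k'\|_\infty\le C\epsilon,\qquad\sum_k\big(W(N_{k+1})\|f_k''\|_p\big)^p<\infty.$$

By Theorem 1(a), $S^*_{N_{k+1}}f_k''\to0$ a.e. Since $\sum_kW(N_{k+1})^{-2}<\infty$, Theorem 1(b) and the Borel–Cantelli lemma give $\limsup_kS^*_{N_{k+1}}f_k'\le C\epsilon$ a.e.

Apply (20) with $P^{(i)}=P_k$ when $N_k\le n_i<N_{k+1}$. It gives $\limsup|f-S_{\mathbf n}f|\le C\epsilon$ a.e. as $\min_i n_i\to\infty$. Let $\epsilon\to0$ along a sequence. ∎

## 7. Proof of Theorem 4

Let $\mathcal B_k=\{n:2^{-k-1}<\varepsilon_n\le2^{-k}\}$ and $\gamma_k=2^{-k}\varphi^{1/p}(2^k)$. Then $\gamma_{k+1}\le2^{1/p-1}\gamma_k$. For $n\in\mathcal B_k$, the rate in (i) is comparable to $\gamma_k$. We use the standard estimate $\|\sum_{\nu=1}^be(\nu x)\|_s\le C_sb^{1-1/s}$ for $1<s<\infty$.

**(ii) implies (i).** Let $f_k$ be the part of the Fourier series of $f$ with frequencies $|\nu|\in\mathcal B_k+1$, and put $f_k^*=\sup_n|S_nf_k|$. The theorems of M. Riesz and Carleson–Hunt give $\|f_k^*\|_p\le C\|f_k\|_p\le C'2^{-k}$. Hölder's inequality gives $\|f_k^*\|_\infty\le Cb_k^{1/p}2^{-k}$.

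If $b_k\le A\varphi(2^k)$, we thus have $f_k^*\le CA^{1/p}\gamma_k$ everywhere. Over the remaining $k$, condition (ii) gives $\sum\|f_k^*/\gamma_k\|_p^p<\infty$. So $f_k^*(x)=O_x(\gamma_k)$ a.e. For $n\in\mathcal B_k$ it follows that
$$|f-S_nf|\le2\sum_{j\ge k}f_j^*=O_x(\gamma_k)\quad\text{a.e.}$$

**(i) implies (ii).** Suppose (ii) fails. Since $\varphi\ge\varphi(1)>0$, we can choose disjoint finite sets $\mathcal K_A$, $A=1,2,\dots$, such that
$$h_k:=\lceil A\varphi(2^k)\rceil\le b_k\quad(k\in\mathcal K_A),\qquad\sum_{k\in\mathcal K_A}1/h_k\ge1.$$
For each $A$, cover $\mathbb T$ by closed arcs of lengths $1/h_k$, $k\in\mathcal K_A$, with centres $x_k$. Put
$$f_k(x)=c\,2^{-k}h_k^{1/p-1}\sum_\nu e(\nu(x-x_k)),$$
where $\nu$ runs over $h_k$ consecutive elements of $\mathcal B_k+1$. Put $f_k=0$ for all other $k$, and let $f=\sum_kf_k$.

We have $\|f_k\|_p\le Cc2^{-k}$. For a small enough $c>0$ and $n\in\mathcal B_k$, this gives $E_n(f)_p\le\sum_{j\ge k}\|f_j\|_p\le\varepsilon_n$.

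For $k\in\mathcal K_A$, on the corresponding arc we have $|f_k|\ge(2c/\pi)2^{-k}h_k^{1/p}\ge(2c/\pi)A^{1/p}\gamma_k$. Hence $\sup_k|f_k(x)|/\gamma_k=\infty$ at every point.

On the other hand, $f_k=(f-S_nf)-(f-S_{n'}f)$ with $n=\min\mathcal B_k$ and $n'=1+\max\mathcal B_k$. So (i) would give $f_k(x)=O_x(\gamma_k)$ a.e., a contradiction. ∎
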